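\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{ex}[subsubsection]{Example}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\BA}{\mathbb{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title[The formal arc theorem and approximate arcs]{The Grinberg -- Kazhdan formal arc theorem and approximate arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Grinberg -- Kazhdan formal arc theorem over an arbitrary field. It avoids deciding which truncated arcs can be lifted to arcs.

We show instead that exact and approximate deformations of an arc differ by a product of formal disks, which gets absorbed. For approximate deformations the theorem is just division with remainder.
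\end{abstract}

\maketitle

\section{Introduction}

\subsection{Subject of the article}
The formal neighborhood of a non-degenerate arc is the product of a finite-dimensional algebraic singularity and an infinite-dimensional formal disk $D^\infty$. This was conjectured by Drinfeld, proved by Grinberg and Kazhdan \cite{GK} in characteristic $0$, and proved by Drinfeld \cite{Dr1,Dr2} over any field. The main work in Drinfeld's proof is to find exact conditions for a truncated arc to come from a true one.

Our purpose is to show that this work can be omitted. Let $L$ be the formal neighborhood in question. Let $W$ be the larger functor of deformations that satisfy the equations of the variety only modulo the square of a Jacobian minor. Division with remainder in the original coordinates gives
\[
W\simeq Y_y\times D^\infty ,
\]
where $Y$ is an explicit scheme of finite type. The same division, performed after taking the equations themselves as some of the coordinates, gives
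\[
L\simeq B\times D^\infty\quad\text{and}\quad W\simeq B\times D^\infty
\]
for one and the same functor $B$. Therefore $L\simeq Y_y\times D^\infty$, and \emph{nothing needs to be known about $B$}.

\subsection{Structure of the article}
The theorem is stated in \S\ref{ss:formulation}. Standard material is recalled in \S\ref{ss:conventions}--\ref{ss:Newton}, and the argument just sketched is carried out in \S\ref{ss:proof}.

In \S\ref{s:complements}, which is not needed for the proof, we interpret $Y$, compute an example, and explain what is borrowed from earlier work.

\section{The Grinberg -- Kazhdan theorem}

\subsection{Formulation of the theorem}\label{ss:formulation}
Fix a field $k$, a $k$-scheme $X$ of finite type, and an arc $\gamma_0:\Spec k[[t]]\to X$ whose image meets the smooth locus of $X$. Write $\cL(X)$ for the arc scheme of $X$. A subscript denotes the formal neighborhood of a $k$-point, and $D^\infty$ denotes a countably infinite product of copies of $D=\Spf k[[t]]$.

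\begin{thm}\label{t:main}
If the point $\gamma_0(0)$ is not isolated in $X$, then
\[
\cL(X)_{\gamma_0}\simeq Y_y\times D^\infty
\]
for some $k$-scheme $Y$ of finite type and some $y\in Y(k)$.
\end{thm}

\subsection{Conventions}\label{ss:conventions}

\subsubsection{Test-rings}
As in \cite{Dr2}, formal neighborhoods are regarded as functors on \emph{test-rings}, i.e., on local $k$-algebras $A$ with nilpotent maximal ideal $m$ and $A/m=k$. ``Reduction'' means reduction modulo $m$. Thus $\cL(X)_{\gamma_0}(A)$ consists of the points of $X(A[[t]])$ with reduction $\gamma_0$, and $D(A)=m$. Numbering the coefficients of power series, we see that
\begin{equation}\label{e:disk}
\text{the functor $A\mapsto m[[t]]^j$ is isomorphic to $D^\infty$ for every $j\ge 1$.}
\end{equation}

\subsubsection{Weierstrass division}
A polynomial $q\in A[t]$ is \emph{distinguished} if it is monic and its reduction is a power of $t$. Suppose that the reduction of $a\in A[[t]]$ has order $e<\infty$. The Weierstrass theorems \cite[Ch.~VII, \S3, no.~8]{Bo} say the following.\footnote{Over a test-ring they are elementary. The linear map $(r,s)\mapsto r+as$ is bijective if $a\in k[[t]]$, and adding an element of $m[[t]]$ to $a$ is a nilpotent perturbation. This gives (W1). To get (W2), write $t^e=r+as$ and put $q=t^e-r$.}
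\begin{enumerate}
\item[(W1)] Each element of $A[[t]]$ is uniquely of the form $r+as$, where $r\in A[t]$, $\deg r<e$, and $s\in A[[t]]$. In particular, $a$ is not a zero divisor.
\item[(W2)] Exactly one distinguished polynomial $q$ of degree $e$ divides $a$, and $a/q$ is a unit.
\end{enumerate}
By uniqueness, $r$, $s$, and $q$ are compatible with homomorphisms of test-rings, in particular with reduction. Applying (W1) to $q$, we also see that $A[t]/(q)=A[[t]]/(q)$.

\subsection{The setting}\label{ss:setting}
The theorem concerns only a neighborhood of $\gamma_0(0)$, so let $X$ be closed in $\BA^N$, with ideal $I\subset k[z_1,\dots,z_N]$. The generic point of the arc maps to a point $p$ at which $X$ is smooth, say of relative dimension $n$ over $k$. We have $n\ge1$: otherwise $p$ would be open and closed in $X$, and its specialization $\gamma_0(0)$ would be isolated.

Put $l=N-n$. By the Jacobian criterion \cite[\S2.2, Prop.~7]{BLR}, $I$ is generated near $p$ by polynomials $f_1,\dots,f_l\in I$ whose differentials at $p$ are independent. Set $f=(f_1,\dots,f_l)$ and renumber the coordinates so that the Jacobian matrix $J$ of
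\[
F:=(z_1,\dots,z_n,f_1,\dots,f_l):\BA^N\to\BA^N
\]
is invertible at $p$. Put $Q=\det J$. Then $Q(\gamma_0)^2\in k[[t]]$ is nonzero; let $e$ be its order.

Let $P(A)=\gamma_0+m[[t]]^N$. For $z\in P(A)$, let $q_z$ be the distinguished polynomial of degree $e$ dividing $Q(z)^2$. The functors of \emph{exact} and \emph{approximate} deformations of $\gamma_0$ are
\begin{align*}
L(A)&=\{z\in P(A)\mid f(z)=0\},\\
W(A)&=\{z\in P(A)\mid f(z)\equiv 0 \bmod q_z\}.
\end{align*}
Note that $L=\cL(X)_{\gamma_0}$. Indeed, $gI\subset(f_1,\dots,f_l)$ for some polynomial $g$ with $g(p)\neq 0$. For $z\in P(A)$ the series $g(z)$ is not a zero divisor by (W1), so $f(z)=0$ implies that all of $I$ vanishes at $z$.

\subsection{Newton's lemma}\label{ss:Newton}
The following is the classical inverse function theorem for $N$ equations in $N$ unknowns; cf.\ \cite[Ch.~III, \S4, no.~5]{Bo} and \cite[Ch.~III]{To}. We recall its proof.

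\begin{lem}\label{l:Newton}
(i) $F$ is injective on $P(A)$.

(ii) If $z\in P(A)$, then each $b\in F(z)+q_z\,m[[t]]^N$ equals $F(z')$ for some $z'\in P(A)$ with $q_{z'}=q_z$.
\end{lem}

\begin{proof}
(i) For $z,z'\in P(A)$, Taylor's formula gives $F(z')-F(z)=M(z'-z)$ for a matrix $M$ over $A[[t]]$ with reduction $J(\gamma_0)$. By (W1), $\det M$ is not a zero divisor, so $M$ is injective.

(ii) Put $\delta=Q(z)$ and write $b=F(z)+\delta^2c$ with $c\in m[[t]]^N$. Let $K$ be the adjugate of $J(z)$. By Taylor's formula,
\[
F(z+\delta Kv)=F(z)+\delta^2\,(v+H(v)),
\]
where the entries of $H$ are polynomials in $v$ over $A[[t]]$ with no terms of degree $<2$. The self-map $v\mapsto c-H(v)$ of $m[[t]]^N$ turns congruences modulo $m^i[[t]]$ into congruences modulo $m^{i+1}[[t]]$. Since $m$ is nilpotent, iterating it yields a fixed point $v$. Then $z'=z+\delta Kv$ lies in $P(A)$ and $F(z')=b$. Finally, $Q(z')\in\delta\,(1+m[[t]])$, so $q_{z'}=q_z$.
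\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:proof}

\subsubsection{Dividing $z$ by $q_z$}\label{sss:first}
For a $k$-algebra $R$, let $Y(R)$ be the set of pairs $(q,r)$, where $q\in R[t]$ is monic of degree $e$, the entries of $r\in R[t]^N$ have degree $<e$, and
\begin{equation}\label{e:Y}
f(r)\equiv 0,\qquad Q(r)^2\equiv 0 \pmod q .
\end{equation}
The coefficients of the remainders of $f(r)$ and $Q(r)^2$ are polynomials in those of $q$ and $r$, so $Y$ is a closed subscheme of $\BA^{e(N+1)}$. Write $\gamma_0=r_0+t^es_0$ with $\deg r_0<e$. Then $y:=(t^e,r_0)$ lies in $Y(k)$.

By (W2), an element of $W(A)$ is the same as a pair $(q,z)$, where $q$ is distinguished of degree $e$, $z\in P(A)$, and $q$ divides both $f(z)$ and $Q(z)^2$. Divide with remainder: $z=r+qs$. The condition $z\in P(A)$ says that $r$ and $s$ reduce to $r_0$ and $s_0$. The divisibility conditions do not involve $s$; they are just \eqref{e:Y}. So $z\mapsto((q_z,r),\,s-s_0)$ is a bijection
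\begin{equation}\label{e:first}
W(A)\simeq Y_y(A)\times m[[t]]^N .
\end{equation}

\subsubsection{Dividing $F(z)$ by $q_z$}\label{sss:second}
For $z\in W(A)$ the last $l$ entries of $F(z)$ are divisible by $q_z$, so division with remainder gives
\[
F(z)=(\rho+q_z\,\xi,\; q_z\,w),\qquad \rho\in A[t]^n,\quad \deg\rho<e .
\]
Here $w\in m[[t]]^l$ and $\xi\in\xi_0+m[[t]]^n$, where $\xi_0$ is the value of $\xi$ for $z=\gamma_0$. Define $B(A)$ to be the set of all pairs $(q_z,\rho)$ that arise from elements $z\in W(A)$. Then $z\mapsto((q_z,\rho),\,\xi-\xi_0,\,w)$ is a bijection
\begin{equation}\label{e:second}
W(A)\simeq B(A)\times m[[t]]^n\times m[[t]]^l .
\end{equation}
Indeed, the image of $z$ determines $F(z)$, so injectivity is Lemma~\ref{l:Newton}(i). By Lemma~\ref{l:Newton}(ii), one can add any element of $m[[t]]^N$ to $(\xi,w)$ while keeping $q_z$ and $\rho$ fixed. The resulting $z'$ is again in $W(A)$, because $q_{z'}=q_z$ divides $f(z')$. This proves surjectivity.

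The subset $L(A)\subset W(A)$ is defined by $w=0$, so
\begin{equation}\label{e:third}
L(A)\simeq B(A)\times m[[t]]^n .
\end{equation}

\subsubsection{End of the proof}
The maps above are built from (W1) and (W2). Hence $B$ is a functor and \eqref{e:first}--\eqref{e:third} are natural in $A$. Since $n\ge1$, we get from \eqref{e:disk} that
\[
\cL(X)_{\gamma_0}=L\;\overset{\eqref{e:third}}{\simeq}\;B\times D^\infty
\;\overset{\eqref{e:second}}{\simeq}\;W
\;\overset{\eqref{e:first}}{\simeq}\;Y_y\times D^\infty .
\]
This proves the theorem.\hfill\qedsymbol

\section{Complements}\label{s:complements}

\subsection{The scheme $Y$}

\begin{rem}
Let $S\subset\BA^N$ be the subscheme $f=Q^2=0$. By \eqref{e:Y}, $Y$ parametrizes effective divisors $E\subset\BA^1$ of degree $e$ together with a morphism $E\to S$. The point $y$ is the morphism $\gamma_0^{-1}(S)=\Spec k[t]/(t^e)\to S$. So $\cL(X)_{\gamma_0}$ is determined up to isomorphism by the scheme $S$ and this one jet.
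\end{rem}

\begin{ex}
Following \cite[Example~2.3.2]{Dr2}, take $f=uv+h(a)$ in the coordinates $u,a_1,\dots,a_{n-1},v$, where $h(0)=0$, and let $\gamma_0$ be the arc $u=t$, $a=0$, $v=0$. Then $Q=u$ and $e=2$. At a point of $Y_y(A)$ we have $u=c(t-\alpha)$ with $c\in 1+m$ and $\alpha\in m$, and therefore $q=(t-\alpha)^2$. Write $a=a'+a''(t-\alpha)$ and $v=v'+v''(t-\alpha)$. The congruence $f\equiv0 \bmod q$ becomes
\[
h(a')=0,\qquad cv'+dh(a')\cdot a''=0 .
\]
The second equation determines $v'$. So $Y_y$ is the product of $D^{n+2}$ and the formal neighborhood of $0$ in the hypersurface $h=0$.

If $h$ is identically zero, then every exact deformation has $v=0$, while $v''$ is a free parameter on $Y_y$. Thus points of $Y_y$ need not be truncations of arcs. The proof does not require them to be.
\end{ex}

\subsection{Relation to \cite{Dr1,Dr2}}
The reduction to $l$ equations and the idea of treating a Weierstrass polynomial as an unknown are Drinfeld's. He uses the distinguished polynomial $q_1$ of $Q(z)$, so that $q_z=q_1^2$. He truncates the first $n$ coordinates modulo $q_1^2$ and the other $l$ only modulo $q_1$. His model is then defined by
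\[
Q\equiv0 \bmod q_1,\qquad f\equiv 0\bmod q_1,\qquad \hat Cf\equiv0\bmod q_1^2,
\]
where $\hat C$ is the adjugate of the Jacobian matrix of $f$ in the last $l$ variables. One has to find these conditions, check that the last one is well defined on such truncations, and prove by an induction adapted to them that they characterize truncations of arcs.

The free variable in his decomposition is our $\xi$, so his formal model is isomorphic to $B$. In other words, the steps just listed serve to write down equations for $B$. None of them occurs in \S\ref{ss:proof}: there is a single modulus, the equations of $Y$ are those of $S$, and Newton's method enters only through the textbook Lemma~\ref{l:Newton}.

In exchange, our model is in general larger than Drinfeld's, and our isomorphism depends on the numberings in \eqref{e:disk}. We do not reprove the further results of \cite[\S3--5]{Dr2}, which go beyond Theorem~\ref{t:main}.

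\subsection{Relation to other work}
The decomposition \eqref{e:third} is an analog of Step~4 of \cite[\S3]{GK}, where $D^\infty$ is split off using flows of vector fields; the remaining steps there identify the other factor. Combining approximate solutions modulo the square of a Jacobian minor with Weierstrass division goes back to Artin \cite{Ar}. The absorption $D^\infty\times D^\infty\simeq D^\infty$ is the familiar device behind the Eilenberg swindle.

Drinfeld's argument is extended to formal schemes in \cite{BS} and to non-rational arcs in \cite{Ch}. In \cite{BH,HW} the factorization is derived from linearization theorems for maps between spaces of power series. Versions that go beyond a single formal neighborhood are studied in \cite{Bou,Ng}, and \cite{Ng} also compares formal neighborhoods after multiplying them by $D^\infty$. To our knowledge, the isomorphism $L\simeq W$ and the resulting model \eqref{e:Y} have not been used before.

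\begin{thebibliography}{BLR}

\bibitem[Ar]{Ar} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968), 277--291.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem[BS]{BS} D.~Bourqui and J.~Sebag, \emph{The Drinfeld--Grinberg--Kazhdan theorem for formal schemes and singularity theory}, Confluentes Math. \textbf{9} (2017), no.~1, 29--64.

\bibitem[Bou]{Bou} A.~Bouthier, \emph{Cohomologie \'etale des espaces d'arcs}, arXiv:1509.02203.

\bibitem[BH]{BH} C.~Bruschek and H.~Hauser, \emph{Arcs, cords and felts -- six instances of the linearization principle}, Amer. J. Math. \textbf{132} (2010); arXiv:1006.5295.

\bibitem[Ch]{Ch} C.~H.~Chiu, \emph{The Drinfeld--Grinberg--Kazhdan theorem and embedding codimension of the arc space}, arXiv:2504.05073.

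\bibitem[Dr1]{Dr1} V.~Drinfeld, \emph{On the Grinberg--Kazhdan formal arc theorem}, arXiv:math/0203263.

\bibitem[Dr2]{Dr2} V.~Drinfeld, \emph{The Grinberg--Kazhdan formal arc theorem and the Newton groupoids}, arXiv:1801.01046.

\bibitem[GK]{GK} M.~Grinberg and D.~Kazhdan, \emph{Versal deformations of formal arcs}, Geom. Funct. Anal. \textbf{10} (2000), 543--555.

\bibitem[HW]{HW} H.~Hauser and S.~Woblistin, \emph{Arquile varieties -- varieties consisting of power series in a single variable}, Forum Math. Sigma \textbf{9} (2021), e78.

\bibitem[Ng]{Ng} B.~C.~Ng\^o, \emph{Weierstrass preparation theorem and singularities in the space of non-degenerate arcs}, arXiv:1706.05926.

\bibitem[To]{To} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\end{thebibliography}

\end{document}
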